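\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}
\newenvironment{pf}{\noindent\textbf{Proof\ }}{\hfill$\Box$\smallskip}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ov}{\overline}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}

\title{Galois groups of symmetric Pascal matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

This paper studies the eigenvalues of the symmetric Pascal matrices as
algebraic numbers. We show that, for a positive proportion of all sizes,
they are conjugate over $\Q$ and have the largest possible Galois group.
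The main step is an exact description of their ramification at certain
primes.

Let $P(n)$ be the matrix $\left(\binom{i+j}{i}\right)_{0\le i,j<n}$ and put
$\chi_n(t)=\det(tI-P(n))$. For instance,
\begin{align*}
\chi_2(t)&=t^2-3t+1,\\
\chi_4(t)&=t^4-29t^3+72t^2-29t+1,\\
\chi_6(t)&=t^6-351t^5+6084t^4-13869t^3+6084t^2-351t+1.
\end{align*}
The roots of $\chi_n$ are positive and distinct, and they are permuted by
$\mu\mapsto1/\mu$, cf.\ \cite{L}. So $t-1$ divides $\chi_n$ when $n$ is odd.
When $n=2m$, the Galois group $G_n$ of $\chi_n$ over $\Q$ lies in the
hyperoctahedral group
$$\Gamma_m=\{\pm1\}^m\rtimes S_m$$
of all permutations of the roots which respect the $m$ pairs
$\{\mu,1/\mu\}$.

Bacher and Chapman \cite{BC} discovered that $\chi_n$ is very degenerate
modulo primes. Modulo $2$, for example, it is a product of powers of $t+1$
and $t^2+t+1$. Our main result says that over $\Q$ the opposite happens.

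\begin{thm}\label{main}
The set of even integers $n$ such that $\chi_n$ is irreducible over $\Q$
and $G_n=\Gamma_{n/2}$ has positive lower density.
\end{thm}

The group $\Gamma_m$ is not solvable for $m\ge5$, and it can invert any one
root while fixing the roots of all other pairs. This gives:

\begin{cor}
For a set of $n$ of positive lower density, no eigenvalue of $P(n)$ can be
expressed by radicals, and the eigenvalues greater than $1$ are
multiplicatively independent.
\end{cor}

For irreducibility alone we have an explicit proportion.

\begin{thm}\label{fifteen}
Among the even integers, those $n$ for which $\chi_n$ is irreducible over
$\Q$ have relative lower logarithmic density greater than $1/15$.
\end{thm}

Both theorems rest on a $p$-adic self-similarity, which we now state. Let
$M(n)$ and $Q(n)$ be the tridiagonal matrices acting on a basis
$e_0,\dots,e_{n-1}$ by
\begin{align*}
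M(n)e_k={}&k(n^2-k^2)e_{k-1}+(k+\tfrac12)(2k^2+2k+1-n^2)e_k\\
&+(k+1)(n^2-(k+1)^2)e_{k+1},\\
Q(n)e_k={}&k(k-n)(k+n+1)e_{k-1}+(k+1)(n^2+n-2(k+1)^2)e_k\\
&+(k+2)(k+1-n)(k+n+2)e_{k+1}.
\end{align*}
Up to an additive scalar, $M(n)$ is the matrix commuting with $P(n)$ found
by Casper and Zurri\'an \cite{CZ}. Its eigenvalues generate the same fields
as those of $P(n)$.

Let $n$ be even. We call a prime $p\ge11$ \emph{admissible} for $n$ if
$$p\equiv2\pmod 3\qquad\text{and}\qquad 3n=jp+e\quad
\text{with }e=\pm1,\ 1\le j<p.$$
We then put
$$A=\frac{p+1}3,\qquad B=\frac{p-2}3,\qquad b=\frac{j-e}3,\qquad
a=\begin{cases}b&\text{if }e=1,\\ b-1&\text{if }e=-1.\end{cases}$$
Thus $j=(2a+1)+b$ and $n=bp+eA=(2a+1)A+bB$. The integers $A$ and $b$ are
even and $B=A-1$ is odd. An admissible prime is \emph{good} if the
characteristic polynomials of $M(b)$ and of $Q(a)$ both have simple roots
modulo $p$. Valuations are normalized by $v(p)=1$.

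\begin{thm}\label{local}
Let $p$ be admissible for the even integer $n$.

\ \ (i) The matrix $M(n)$ has $(2a+1)A$ eigenvalues of valuation $1/A$ and
$bB$ eigenvalues of valuation $1/B$. For some $c\in\F_p^*$ we have
$$\prod_{v(\la)=1/B}\left(t-\frac{\la^B}{p}\right)\equiv
\det\left(tI-c^{-2}M(b)\right)^B\pmod p.$$

\ \ (ii) If $p$ is good, an inertia group at $p$ in $G_n$ is cyclic. A
generator has exactly one cycle which is stable under $\mu\mapsto1/\mu$.
This cycle has length $A$ if $e=1$ and length $3A$ if $e=-1$. The other
cycles are $2\lfloor a/2\rfloor$ cycles of length $2A$ and $b$ cycles of
length $B$.
\end{thm}

The case $j=1$ shows that $\chi_n$ is irreducible whenever $3n-1$ is an odd
prime. Such $n$ have density zero. To go further we compare a prime factor
of $3n-1$ with a prime factor of $3n+1$.

\begin{thm}\label{irred}
Let $n$ be even. Suppose that $3n-1=jp$ and $3n+1=kq$ with primes
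$p\equiv q\equiv2\pmod3$, and that $jk(j+k)\le n$. Then $p$ and $q$ are
admissible and $\chi_n$ is irreducible over $\Q$.
\end{thm}

\begin{thm}\label{galois}
Keep the hypotheses of Theorem \ref{irred}. Write $n=2m$ and $j=6h+1$, and
let $A,B$ be attached to $p$. Suppose that

\ \ (a) $p$ and $q$ are good;

\ \ (b) $1<j\le\sqrt p$ and $\gcd(h,A/2)=\gcd(4h+1,B)=1$;

\ \ (c) $m$ is not of the form $\binom rl^s$ with $1\le l\le r/2$ and
$ls\ge2$.

\noindent Then $G_n=\Gamma_m$.
\end{thm}

Take for example $n=838$. Then $3n-1=7\cdot359$ and $3n+1=5\cdot503$, and
$m=419$ is prime. The characteristic polynomials of $M(2)$ and $Q(2)$ are
$t^2-45/4$ and $t^2-48$, so both primes are good. Hence $G_{838}$ has order
$2^{419}\cdot419!$.

Our method needs large prime factors of $3n\pm1$, and we use the parity of
$n$. The following statement therefore remains open.

\begin{conj}
For every $n$ the Galois group of $\chi_n$ is $\Gamma_{\lfloor n/2\rfloor}$.
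\end{conj}

\begin{rem}\rm
We know of no earlier proof that $\chi_n$ is irreducible for infinitely
many $n$. Our choice of primes was suggested by the last conjecture of
\cite{BC}, which includes the congruence
$\chi_{(p+1)/3}\equiv(t+1)^{(p+1)/3}\pmod p$. This is the case $j=1$ above.
Casper \cite{C} showed that the eigenvectors of $P(n)$ correspond to
eigenfunctions of a third-order differential operator. We write such an
operator on an elliptic curve, where it is of the type studied by Halphen
\cite{H}, and use that the curve is supersingular for $p\equiv2\pmod3$.
Restricting the degrees of factors by Newton polygons goes back to Dumas
\cite{D}.
\end{rem}

\begin{rem}\rm
Apart from classical facts, we quote three results, each stated where it is
used. They are the product formulas for $\chi_n(\pm1)$ of \cite{A,CEKZ}, a
theorem of Liebeck and Saxl \cite{LS} on primitive groups, and a theorem of
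Ter\"av\"ainen \cite{T} on multiplicative functions. The second depends on
the classification of finite simple groups, and is needed only for Theorems
\ref{galois} and \ref{main}.
\end{rem}

The remaining sections are arranged as follows.

Section 2 realizes $M(n)$ and $Q(n)$ as differential operators.

Section 3 proves Theorem \ref{local}.

Section 4 deduces Theorems \ref{irred} and \ref{galois}.

Section 5 counts the integers to which these apply, and so proves Theorems
\ref{main} and \ref{fifteen}.

\section{Differential operators on a cubic curve}

Consider the ring
$$\cO=\Z[\tfrac16][z,w,w^{-1}]/(w^3-z(1-z)).$$
We say that $w^if(z)$ has \emph{weight} $i\bmod3$. The derivation
$D=w^2\,d/dz$ of $\cO$ lowers weights by one, and
\begin{align*}
D(z^k)&=kw^2z^{k-1},\\
D(wz^k)&=(k+\tfrac13)z^k-(k+\tfrac23)z^{k+1},\\
D(w^2z^k)&=w\left((k+\tfrac23)z^k-(k+\tfrac43)z^{k+1}\right).
\end{align*}
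Put $V=(z^2-z+1)/(9w^2)$. In products of operators, $V$ stands for
multiplication by this function. The operator $W=\frac12(DV+VD)$ satisfies
$$W(wz^k)=\tfrac19w\left(kz^{k-1}-(k+\tfrac12)z^k+(k+1)z^{k+1}\right).$$
Define
$$H_n=D^3+(1-9n^2)W,\qquad K_n=D^3-(3n+1)(3n+2)DV.$$
The formulas above show that $H_n$ preserves the span of the $wz^k$,
$0\le k<n$, and has matrix $-M(n)$ there. Likewise $K_n$ preserves the span
of the $w^2z^k$, $0\le k<n$, and has matrix $Q(n)$.

Let $R$ be the matrix $\left((-1)^i\binom ki\right)_{0\le i,k<n}$. The
relations between $M(n)$, $P(n)$ and $R$ in the next statement are in
\cite{CZ}.

\begin{prop}\label{basic}
The matrices $M=M(n)$ and $Q(n)$ have simple spectra, symmetric about $0$.
With $P=P(n)$ we have
$$R^2=I,\qquad RMR=-M,\qquad RPR=P^{-1},\qquad PM=MP.$$
The common eigenvectors define a Galois-equivariant bijection
$\la\leftrightarrow\mu$ between the eigenvalues of $M$ and those of $P$,
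under which $-\la\leftrightarrow1/\mu$.
\end{prop}

\begin{pf}
In both tridiagonal matrices the products of opposite off-diagonal entries
are positive, so the spectra are simple. The involution
$(z,w)\mapsto(1-z,w)$ fixes $V$ and changes the sign of $D$. It thus
anticommutes with $H_n$ and $K_n$, and it preserves the two spans. Its
matrix on the $wz^k$ is $R$. Vandermonde's identity gives $P=R^tR$, and $M$
is symmetric. The four relations follow.

The matrix $P$ is totally positive, so its spectrum is simple \cite{GK}.
Hence each of $P$ and $M$ is a polynomial in the other with rational
coefficients. This gives the bijection, and $R$ gives the last assertion.
\end{pf}

We shall use twice the following consequence of $RPR=P^{-1}$:
\begin{equation}\label{line}
\text{on a line on which both $P$ and $R$ act, $P$ acts by $\pm1$.}
\end{equation}

\begin{lem}\label{values}
If $p$ is admissible for $n$, then $v(\chi_n(1)\chi_n(-1))=1$ and $M(b)$ is
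invertible modulo $p$.
\end{lem}

\begin{pf}
For even $r$, the evaluations of Andrews \cite{A} and of Ciucu,
Eisenk\"olbl, Krattenthaler and Zare \cite{CEKZ} give respectively
$$\chi_r(-1)=\prod_{i=0}^{r-1}\frac{(3i+2)\,i!\,(3i)!}{(2i)!\,(2i+1)!},
\qquad
|\chi_r(1)|=\prod_{i=0}^{r/2-1}
\left(\frac{i!\,(3i+1)!}{(2i)!\,(2i+1)!}\right)^4.$$
Suppose that $3r<p^2$. By Legendre's formula, the valuation of the $i$-th
fraction depends only on the residue $i_0\in[0,p)$ of $i$. In the first
product it is $1$ for $B\le i_0<\frac{p-1}2$, it is $-1$ for
$\frac{p-1}2<i_0\le p-1-B$, and it is $0$ otherwise. In the second product
the same holds with $A$ in place of $B$. Writing $\|x\|$ for the distance
from $x$ to $p\Z$, we get
$$v(\chi_r(-1))=\max(0,\|r\|-B),\qquad v(\chi_r(1))=4\max(0,\|r/2\|-A).$$
Since $\|n\|=A$ and $\|n/2\|=A/2$, the first claim follows.

As $j<p$ we have $b\le B$, so $p\nmid\chi_b(1)\chi_b(-1)$. Also the entries
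$k(b^2-k^2)$, $0<k<b$, are prime to $p$, so the kernel of $M(b)$ modulo $p$
has dimension at most one. It is stable under $P(b)$ and $R$, and is
therefore zero by (\ref{line}).
\end{pf}

\section{Proof of Theorem \ref{local}}

Throughout this section $p$ is admissible for $n$, and $H=H_n$. Modulo $p$
the operator $H$ becomes $D^3$, which is nilpotent. The information we need
is contained in $H^A/p$, and we begin by computing this operator modulo
$p$.

\subsection{The operator $H^A/p$}

The ring $\ov\cO=\cO/p\cO$ consists of the functions on the elliptic curve
$w^3=z(1-z)$ over $\F_p$ which are regular away from the three points
$z=0,1,\infty$. The vector field $D$ is dual to the invariant differential
$dz/w^2$. Its kernel in $\ov\cO$ consists of the $p$-th powers.

At the three points we use the local parameters $\tau=3w$, $-3w$ and $3w/z$
respectively. In each case
\begin{equation}\label{tau}
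D(\tau)=1+O(\tau),\qquad V=\tau^{-2}(1+O(\tau)),
\end{equation}
as series with coefficients in $\Z_p$. At each of the three points, a
function of weight $i$ has order congruent to $i$ modulo $3$.

Modulo $p$, the operator $D^p$ is a regular vector field, hence a constant
multiple of $D$. It lowers weights by $2$, so it is zero. Thus
$$\nabla=D^p/p$$
acts on $\cO$ and on $\ov\cO$, and it commutes with $D$.

\begin{lem}\label{charp}
The following hold in $\ov\cO$.

\ \ (i) The function $\ga=D^{p-1}(V)$ is a non-zero constant. So
$u=D^{p-2}(V)/\ga$ satisfies $D(u)=1$.

\ \ (ii) $\nabla(u)=V^p/\ga$ and $D^{p-3}(V)=\ga u^2/2-V^p/(2\ga)$.

\ \ (iii) $\nabla(f^pu^i)=-D(f)^pu^i+if^pu^{i-1}\nabla(u)$ for
$f\in\ov\cO$ and $0\le i<p$.
\end{lem}

\begin{pf}
(i) The function $\ga$ is a $p$-th power of weight $0$. The orders of its
poles are thus multiples of $3p$. They are at most $p+1$, so $\ga$ is
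constant. By (\ref{tau}) and Wilson's theorem, $D^{p-2}(V)$ has leading
term $\tau^{-p}$ at the three points. If $\ga=0$, then $D^{p-2}(V)=f^p$,
and $f\,dz/w^2$ has exactly three poles, each of residue $1$. This
contradicts the residue theorem.

(ii) The functions $\ga\nabla(u)$ and $\ga^2u^2-2\ga D^{p-3}(V)$ are killed
by $D$ and have weight $2$. Both have leading term $\tau^{-2p}$ at the
three points. For the first, this is because it is the reduction of
$D^{2p-2}(V)/p$ and $(2p-1)!/p\equiv1\pmod p$. Each of them therefore
equals $V^p+f^p$, where $f$ has weight $1$ and order at least $-1$ at the
three points. Such an $f$ has order at least $1$ there, so $f=0$.

(iii) Lift $f$ to $\cO$ and expand $D^p(f^p)$ by Leibniz's rule, as a sum
over the sequences $(i_1,\dots,i_p)$ with sum $p$. The sequence
$(1,\dots,1)$ contributes $p!\,D(f)^p$. Every other term is divisible by
$p$, and its $p$ cyclic shifts are equal. Hence $\nabla(f^p)=-D(f)^p$ in
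$\ov\cO$. Leibniz's rule also gives $\nabla(gg')=g\nabla(g')+g'\nabla(g)$
whenever $D^r(g)D^{p-r}(g')=0$ for $0<r<p$. This applies to $g=f^p$, and to
$g=u$, $g'=u^{i-1}$.
\end{pf}

Since $D^p=0$ and $D(u)=1$, every $\psi\in\ov\cO$ has a unique expansion
$$\psi=\sum_{i=0}^{p-1}[\psi]_i\,\frac{u^i}{i!}$$
whose coefficients $[\psi]_i$ are $p$-th powers. We have
$[D\psi]_i=[\psi]_{i+1}$.

Write $1-9n^2=p\kappa$, so that $\kappa\equiv-2ej\pmod p$. Then
$H=D^3+p\kappa W$ and $H^A\equiv D^{p+1}\equiv0\pmod p$. So $N=H^A/p$ acts
on $\cO$ and on $\ov\cO$. Put
$$c=-ej\ga\in\F_p^*,\qquad X=\frac{9b^2-1}{2c}\,V^p,\qquad
Y=-\frac{(3a+1)(3a+2)}c\,V^p.$$

\begin{lem}\label{Nformula}
Let $\psi\in\ov\cO$ and $\be_i=[\psi]_i$. Then
\begin{align}
[N\psi]_0&=c\be_0+\nabla\be_1+X\be_2&&\text{if }D^3\psi=0,\label{N0}\\
[N\psi]_1&=c\be_1+\nabla\be_2+Y\be_3&&\text{if }D^4\psi=0,\label{N1}\\
[N\psi]_2&=\nabla\be_3+X\be_4&&\text{if }D^6\psi=0.\label{N2}
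\end{align}
\end{lem}

\begin{pf}
Expanding $(D^3+p\kappa W)^A$ modulo $p^2$ gives $N=\nabla D+\kappa T$ on
$\ov\cO$, where
$$T=\sum_{l=0}^{A-1}D^{p-2-3l}WD^{3l}
=\frac12\sum_{\substack{0\le l<p\\ l\not\equiv2\ (3)}}D^{p-1-l}VD^l.$$
By Lemma \ref{charp},
$$[\nabla D\psi]_i=\nabla\be_{i+1}+\be_{i+2}V^p/\ga.$$
Put $V_k=D^{p-1-k}(V)$. Leibniz's rule and the congruence
$\binom{p-1-r}{s}\equiv(-1)^s\binom{r+s}{s}$ give
$$D^iT=\sum_kt_{i,k}V_kD^{i+k},\qquad
t_{i,k}=\frac12\sum_{\substack{0\le r\le k\\ i+r\not\equiv2\ (3)}}
(-1)^{k-r}\binom kr.$$
The function $V_k$ has degree $k$ in $u$. If $D^6\psi=0$, each product
$V_kD^{i+k}\psi$ thus has degree at most $5<p$ in $u$, and so
$$[T\psi]_i=[D^iT\psi]_0=\sum_kt_{i,k}[V_k]_0\,\be_{i+k}.$$
Lemma \ref{charp} gives $[V_0]_0=\ga$, $[V_1]_0=0$ and
$[V_2]_0=-V^p/(2\ga)$. Under the stated hypotheses, the only coefficients
which matter are
$$t_{0,0}=t_{1,0}=\tfrac12,\qquad t_{0,2}=t_{2,2}=-\tfrac12,\qquad
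t_{1,2}=1,\qquad t_{2,0}=t_{2,3}=0.$$
We obtain the three formulas with
$$c=\frac{\kappa\ga}2,\qquad X=\left(1+\frac\kappa4\right)\frac{V^p}\ga,
\qquad Y=\left(1-\frac\kappa2\right)\frac{V^p}\ga.$$
These agree with the definitions, since $\kappa\equiv-2ej$,
$j^2-2ej=9b^2-1$ and $j^2+ej=(3a+1)(3a+2)$.
\end{pf}

\subsection{The kernel of $H$ modulo $p$}

Let $L$ be the $\Z_p$-span of the $wz^k$, $0\le k<n$. The matrices
$P=P(n)$ and $R$ act on $L$ through this basis. A bar denotes reduction
modulo $p$. As $\ov L$ embeds in $\ov\cO$, the operator $N$ preserves $L$.
By Proposition \ref{basic}, the eigenvalues of $H$ on $L$ are those of
$M(n)$.

The entry $k(n^2-k^2)$ vanishes modulo $p$ exactly when
$k\equiv0,\pm A\pmod p$. So $M(n)$ is block diagonal modulo $p$, with blocks
of sizes $A,B,A,A,B,A,\dots$. Each block is nilpotent and has non-zero
subdiagonal entries. Hence $H$ has on $\ov L$ exactly $2a+1$ Jordan blocks
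of size $A$ and $b$ Jordan blocks of size $B$. Its kernel $Z$ has
dimension $j$.

Put $Z_i=Z\cap\ker D^i$ for $i=1,2$. We claim that there are $\F_p$-linear
bijections
\begin{equation}\label{three}
\begin{aligned}
Z/Z_2&\longrightarrow w\,\F_p[z]_{<b},&\psi&\longmapsto(D^2\psi)^{1/p},\\
Z_2/Z_1&\longrightarrow\F_p[z]_{<a+1},&\psi&\longmapsto(D\psi)^{1/p},\\
Z_1&\longrightarrow w^2\,\F_p[z]_{<a},&\psi&\longmapsto\psi^{1/p},
\end{aligned}
\end{equation}
where the subscripts bound the degree.

The three $p$-th roots exist because $D^3\psi=0$ on $Z$. They have weights
$1,0,2$ and no pole except at $z=\infty$. There $w$ and $z$ have poles of
orders $2$ and $3$, and $D^i\psi$ has a pole of order at most
$3n-1+i=jp+e-1+i$. So the first root has a pole of order at most
$j\le3b+1$. The other two have poles of order at most
$\lfloor(jp+e)/p\rfloor=3a+1$. The maps thus take values in the stated
spaces. They are injective, and the dimensions of the targets add up to
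$j$. This proves the claim.

Lift $c$ to $\Z_p$ and put $\Delta=N-c$. By Lemma \ref{Nformula},
\begin{equation}\label{Delta}
NZ\subset Z_2,\qquad\Delta\psi=\nabla D\psi\in Z_1\quad
\text{for }\psi\in Z_2.
\end{equation}
In particular $\Delta Z_1=0$ and $\Delta^2Z_2=0$.

Decompose $L=L'\oplus L''$ so that $N$ is invertible on $L'$ and nilpotent
on $\ov{L''}$. By (\ref{Delta}),
$$Z\cap\ov{L'}=Z_2,\qquad Z'':=Z\cap\ov{L''}=Z\cap\ker N\cong Z/Z_2.$$
The eigenvalues of $H$ on $L'$ have valuation $1/A$, and $pL'\subset HL'$.
Therefore
$$\frac{\operatorname{rank}L'}A=v(\det H|_{L'})=\dim L'/HL'=\dim Z_2=2a+1.$$
So $\ov{L'}$ consists of the $2a+1$ Jordan blocks of size $A$, and
$\ov{L''}$ of the $b$ blocks of size $B$.

We shall use the following fact. Suppose that an endomorphism commutes with
a nilpotent operator whose Jordan blocks all have size $s$. Then its
characteristic polynomial is the $s$-th power of its characteristic
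polynomial on the kernel of that operator.

\subsection{The inertia group}

\begin{pf}{\bf of Theorem \ref{local} (i).}
The operator $N''=H^B/p$ preserves $L''$. Let $\psi\in Z''$, and put
$\be_i=[\psi]_i$ and $\be_2=f^p$. Since $N\psi=0$, formulas (\ref{N1}) and
(\ref{N0}) give
$$\be_1=-c^{-1}\nabla\be_2,\qquad\be_0=c^{-2}(\nabla^2\be_2-cX\be_2).$$
Write $\psi=H\phi$ with $\phi\in\ov{L''}$. Then $N''\psi=N\phi$ and
$[\phi]_{i+3}=\be_i$. By (\ref{N2}) and Lemma \ref{charp} (iii),
\begin{align*}
[N''\psi]_2=\nabla\be_0+X\be_1
&=c^{-2}\left(\nabla^3\be_2-\nabla(cX\be_2)-cX\nabla\be_2\right)\\
&=-c^{-2}(H_bf)^p.
\end{align*}
By (\ref{three}), $N''$ acts on $Z''$ with matrix $c^{-2}M(b)$. Its
characteristic polynomial on $\ov{L''}$ is thus $\det(tI-c^{-2}M(b))^B$. By
Lemma \ref{values}, $N''$ is invertible on $L''$, so the eigenvalues of $H$
on $L''$ have valuation $1/B$.
\end{pf}

\begin{pf}{\bf of Theorem \ref{local} (ii).}
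The operator $H^{A-1}$ induces an isomorphism $L'/HL'\to Z_2$ commuting
with $\Delta$. Hence $\Delta^2L'\subset HL'$, and
$$\Theta=\Delta^2H^{-1}$$
preserves $L'$. We compute its characteristic polynomial modulo $p$.

Let $\psi=f^p\in Z_1$ and write $\psi=H\phi$ with $\phi\in\ov{L'}$. Then
$D^4\phi=0$ and $[\phi]_3=\psi$. As $\Delta\psi=0$, the element
$\Delta\phi$ lies in $Z\cap\ov{L'}=Z_2$. So $[\Delta\phi]_2=0$, and
(\ref{N2}) gives $[\phi]_2=c^{-1}\nabla\psi$. By (\ref{Delta}) and
(\ref{N1}),
$$\Theta\psi=\Delta^2\phi=\nabla[\Delta\phi]_1
=\nabla\left(c^{-1}\nabla^2\psi+Y\psi\right)=-c^{-1}(K_af)^p.$$
Thus $\Theta$ acts on $Z_1$ with matrix $-c^{-1}Q(a)$.

Since $a<p$, the derivation $D$ maps $\F_p[z]_{<a+1}$ onto
$w^2\F_p[z]_{<a}$. Hence $\Delta Z_2=Z_1$, by (\ref{three}), (\ref{Delta})
and Lemma \ref{charp} (iii). The filtration
\begin{equation}\label{filt}
0\subset\Delta Z_2\subset Z_2\cap\ker\Delta\subset Z_2
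\end{equation}
has quotients of dimensions $a,1,a$, and $\Delta$ identifies the last
quotient with the first. As $A$ is even, $R$ commutes with $N$ and
anticommutes with $\Theta$. So (\ref{filt}) is stable under $\Theta$, $P$
and $R$, and $\Theta$ vanishes on the middle quotient. The characteristic
polynomial of $\Theta$ on $\ov{L'}$ is therefore
$$\left(t\,\det(tI+c^{-1}Q(a))^2\right)^A.$$

We now divide the eigenvalues $\la$ of $H$ into classes. On $L''$ we sort
them by the residue of $\la^B/p$, and on $L'$ by the residue of
$(\la^A/p-c)^2/\la$. The inertia group preserves every class, and
$\la\mapsto-\la$ changes the sign of the residue.

Since $p$ is good and the spectrum of $Q(a)$ is symmetric, $0$ is an
eigenvalue of $Q(a)$ modulo $p$ exactly when $a$ is odd, that is, when
$e=-1$. The classes are thus:
\begin{itemize}
\item $b$ classes of size $B$ in $L''$, with non-zero residue;
\item $2\lfloor a/2\rfloor$ classes of size $2A$ in $L'$, with non-zero
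residue;
\item one class in $L'$ with residue zero, of size $A$ if $e=1$ and $3A$
if $e=-1$.
\end{itemize}
We show that every class is a single inertia orbit. The length of the orbit
of $\la$ is the ramification index of $\Q_p(\la)$. In a class of the first
kind we have $v(\la)=1/B$, and in a class of the second kind
$v(\la^A/p-c)=1/(2A)$. This settles these two kinds.

The last class belongs to the summand $L_0$ of $L'$ on which $\Theta$ is
nilpotent modulo $p$. This summand is stable under $P$ and $R$. The
filtration which (\ref{filt}) induces on $Z\cap\ov{L_0}$ has quotients of
dimension at most one. By (\ref{line}), the eigenvalues of $P$ on
$Z\cap\ov{L_0}$, and hence on $\ov{L_0}$, are $\pm1$. So $v(\mu^2-1)>0$ for
every root $\mu$ of $\chi_n$ in this class. The sum of $v(\mu^2-1)$ over
any inertia orbit is a non-negative integer. The sum over all roots is $1$,
by Lemma \ref{values}. Hence the last class is a single orbit as well.

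All the orbits have length prime to $p$. The splitting field is thus tamely
ramified at $p$, and the inertia group is cyclic. The cycles of a generator
are the classes.
\end{pf}

\section{Proofs of Theorems \ref{irred} and \ref{galois}}

By Proposition \ref{basic} we may let $G_n$ act on the eigenvalues of
$M(n)$. The pairs are then $\{\la,-\la\}$.

\smallskip
\begin{pf}{\bf of Theorem \ref{irred}.}
The odd integers $3n\pm1$ are coprime, so $\gcd(j,k)=1$. We have
$j\equiv1$ and $k\equiv5\pmod6$. The inequalities $p\ge3k(j+k)-1$ and
$q\ge3j(j+k)$ show that both primes are admissible.

Consider a $G_n$-stable set of $d$ eigenvalues. It is a union of inertia
orbits at $p$. By Theorem \ref{local} (i),
$$d=xA+yB\qquad\text{with integers }0\le x\le j-b,\quad0\le y\le b.$$
Put $r=x+y$. Since $d=rA-y$ and $n=jA-b$, we have
$$|jd-rn|=|xb-y(j-b)|\le b(j-b)\le j^2/4.$$
In the same way, the prime $q$ gives an integer $r'$ with
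$|kd-r'n|\le k^2/4$. Eliminating $d$, we get
$$n\,|kr-jr'|\le jk(j+k)/4<n.$$
Hence $kr=jr'$, and $j$ divides $r$. So $(x,y)$ is $(0,0)$ or $(j-b,b)$,
and $d$ is $0$ or $n$.
\end{pf}

\begin{pf}{\bf of Theorem \ref{galois}.}
Let $G$ be the image of $G_n$ in $S_m$. It is transitive by Theorem
\ref{irred}. Let $\sigma$ and $\sigma'$ generate inertia groups at $p$ and
$q$, and put $C=A/2$. For $p$ we have $a=b=2h$. By Theorem
\ref{local} (ii), $\sigma$ acts on the $m$ pairs with one cycle of length
$C$, with $h$ cycles of length $4C$ and with $h$ cycles of length $B$. Let
$\Omega''$ be the union of the last $h$ cycles and $\Omega'$ its
complement. Then
$$|\Omega'|=(4h+1)C,\qquad|\Omega''|=hB,$$
and these two numbers are coprime by (b).

\smallskip
\emph{The group $G$ is primitive.} Consider a $G$-invariant partition into
blocks of size $s$. If each block lies in $\Omega'$ or in $\Omega''$, then
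$s$ divides both cardinalities, so $s=1$. Otherwise some block meets both
sets. It is fixed by $\sigma^{4C}$ and by $\sigma^B$, hence by $\sigma$.
Thus $s=xC+yB$ with $1\le x\le4h+1$ and $1\le y\le h$. Put
$\delta=hx-(4h+1)y$. We have
$$hs-ym=\delta C,\qquad xm-(4h+1)s=\delta B.$$
As $s$ divides $m$, it divides $\delta$. But $j^2\le p$ gives
$|\delta|<h(4h+1)\le B<s$. So $\delta=0$, which forces $x=4h+1$, $y=h$ and
$s=m$.

\smallskip
\emph{The group $G$ is $S_m$.} Liebeck and Saxl \cite[Theorem 2]{LS} proved
the following. If a primitive group has a non-trivial element moving fewer
than a third of the points, then it lies between $(\mathrm{Alt}_r)^s$ and
$S_r\wr S_s$, acting on the $s$-tuples of $l$-subsets of an $r$-set, for
some $r,l,s$. The element $\sigma^{4C}$ moves exactly $hB$ pairs, and
$m-3hB=2h+C>0$. By (c), $G$ contains the alternating group.

On the pairs, $\sigma$ has an odd number $2h+1$ of cycles. Let $b'$ be the
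even integer $(k+1)/3$. By Theorem \ref{local} (ii), $\sigma'$ has
$1+(b'/2-1)+b'/2=b'$ cycles on the pairs. So $\sigma$ and $\sigma'$ have
opposite signs in $S_m$, and $G=S_m$.

\smallskip
\emph{The kernel $U$ of $G_n\to S_m$ contains all even sign changes.} Let
$\pm\la_1,\dots,\pm\la_m$ be the eigenvalues of $M(n)$. Suppose that
$U\subset\{\pm(1,\dots,1)\}$. Then $S_m$ acts on the numbers
$\pm\la_i\la_l$. The pointwise stabilizer $S_{m-2}$ of two indices $i\ne l$
acts on $\la_i\la_l$ either trivially or by the sign character. By double
transitivity, the same alternative holds for all $i\ne l$. A transposition
fixing $1,2,3$ fixes
$$(\la_1\la_2)(\la_1\la_3)(\la_2\la_3)=\la_1^2\la_2^2\la_3^2,$$
so the action is trivial. However, $\sigma^{BC}$ negates every eigenvalue
$\la_i$ in the cycle of length $A$, and it fixes every eigenvalue $\la_l$
in a cycle of length $B$. It thus negates $\la_i\la_l$, a contradiction.

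So $U$ contains a non-constant vector of signs. Multiplying this vector by
its image under a suitable transposition gives a vector with exactly two
entries $-1$. The conjugates of the latter generate all even sign changes.

\smallskip
It follows that $G_n$ has index at most $2$ in $\Gamma_m$. The non-trivial
homomorphisms $\Gamma_m\to\{\pm1\}$ are the sign $\epsilon_1$ on the $m$
pairs, the sign $\epsilon_2$ on the $n$ roots, and $\epsilon_1\epsilon_2$.
We have seen that $\epsilon_1(\sigma)=-\epsilon_1(\sigma')$. On the roots,
each of $\sigma,\sigma'$ has one cycle of even length which is stable under
negation, and its other cycles come in pairs. Hence
$\epsilon_2(\sigma)=\epsilon_2(\sigma')=-1$. None of the three
homomorphisms is trivial on $G_n$, and $G_n=\Gamma_m$.
\end{pf}

\section{Proofs of the density statements}

We use the following form of \cite[Theorem 1.4]{T}. Let $\om=\om(x)$ tend
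to infinity with $\om\le\log x$, and fix an integer $l\ne0$. Let $g_1,g_2$
be multiplicative functions with values in $[-1,1]$, which may depend on
$x$, and let $\langle g_i\rangle$ be their mean values on $[x,2x]$. Suppose
that the mean of $g_1$ over each fixed residue class in $[x,2x]$ is
$\langle g_1\rangle+o(1)$. Then
\begin{equation}\label{tera}
\frac1{\log\om}\sum_{x/\om\le\nu\le x}\frac{g_1(\nu)g_2(\nu+l)}\nu
=\langle g_1\rangle\langle g_2\rangle+o(1).
\end{equation}

Put $\nu=3n-1$, so that even $n$ correspond to $\nu\equiv5\pmod6$. For a
set $E$ of integers write
$$\Lambda(E)=\frac1{\log\om}\sum_{\nu\in E,\ x/\om\le\nu\le x}\frac1\nu.$$

\begin{lem}\label{count}
Let $\mathcal P,\mathcal P'$ be sets of primes defined by finitely many
congruence conditions, with densities $\delta,\delta'$. Let $J,J'$ be
compact intervals in $(\frac12,1)$. Let $E$ be the set of
$\nu\equiv5\pmod6$ such that $\nu$ has a prime factor
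$p=x^s\in\mathcal P$ with $s\in J$, and $\nu+2$ has a prime factor
$q=x^t\in\mathcal P'$ with $t\in J'$. Then
$$\Lambda(E)=\frac{\delta\delta'}6\iint_{J\times J'}\frac{ds\,dt}{st}+o(1).$$
\end{lem}

\begin{pf}
Let $g$ and $g'$ be the indicator functions of the integers divisible by no
such prime $p$, respectively $q$. They are multiplicative. For large $x$,
an integer up to $2x$ is divisible by at most one of the primes $p$, and
there are $o(x)$ of these primes. The mean of $1-g$ over a fixed residue
class in $[x,2x]$ is therefore
$$\sum_p\frac1p+o(1)=\delta\int_J\frac{ds}s+o(1).$$
The same holds for $g'$. The indicator function of $E$ is
$$\tfrac12\left(\xi_0(\nu)-\xi_1(\nu)\right)(1-g(\nu))(1-g'(\nu+2)),$$
where $\xi_0$ and $\xi_1$ are the principal and the non-principal character
modulo $6$. Expand this product and apply (\ref{tera}) to each term, with
$l=-2$, $g_1\in\{1,g'\}$ and $g_2\in\{\xi_i,\xi_ig\}$.
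\end{pf}

\begin{pf}{\bf of Theorem \ref{fifteen}.}
Take $\om=\log x$, and let $\mathcal P=\mathcal P'$ be the set of primes
congruent to $2$ modulo $3$. Let $J\times J'$ lie in the open region
$$\mathcal R=\{(s,t):\ s<1,\ t<1,\ 2s+t>2,\ s+2t>2\}.$$
For $\nu\in E\cap[x/\om,x]$ we then have $jk(j+k)=O(x^{1-\eta})$ for some
$\eta>0$. So Theorem \ref{irred} applies when $x$ is large. Disjoint
rectangles give disjoint subsets of $[x/\om,x]$. Exhausting $\mathcal R$ by
rectangles, we see that the set $E_0$ of those $\nu=3n-1$ for which $n$ is
even and $\chi_n$ is irreducible satisfies
$$\liminf_{x\to\infty}6\Lambda(E_0)\ge
\frac14\iint_{\mathcal R}\frac{ds\,dt}{st}
=\frac12\int_{2/3}^1\log\frac{2s}{2-s}\,\frac{ds}s=0.0669\ldots>\frac1{15}.$$
Summing over consecutive intervals $[x/\log x,x]$ gives the theorem.
\end{pf}

\begin{pf}{\bf of Theorem \ref{main}.}
Let $y\ge5$ be a constant to be chosen. Let $\mathcal P'$ be as before, and
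let $\mathcal P$ be the set of odd $p\in\mathcal P'$ for which $AB/2$ has
no prime factor up to $y$. This means that $p\equiv5\pmod{36}$, and that
$p\not\equiv-1,2\pmod\ell$ for all primes $5\le\ell\le y$. By Mertens'
theorem, $\mathcal P$ has density $\gg(\log y)^{-2}$. Take
$J=J'=[\frac34,\frac45]$. Lemma \ref{count} gives
\begin{equation}\label{lower}
\liminf\Lambda(E)\gg(\log y)^{-2}
\end{equation}
with an absolute implied constant.

Let $x$ be large and $\nu\in E\cap[x/\om,x]$. Then $1<j\le x^{1/4}$ and
$k\le2x^{1/4}$. So $jk(j+k)\le n$ and $j\le\sqrt p$. We bound the set of
$\nu$ for which one of the other hypotheses of Theorem \ref{galois} fails.

The matrices $2M(b)$ and $Q(a)$ are integral, and their eigenvalues are
distinct and of size $O(j^3)$. The discriminants of their characteristic
polynomials are thus non-zero integers of size $j^{O(j^2)}$. They have
$O(j^2)$ prime factors greater than $j$. Summing over $j$, and arguing
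likewise for $k$, we find that (a) fails for $O(x^{3/4})$ values of $\nu$.
Condition (c) also fails for $O(x^{3/4})$ values. All these contribute
$o(1)$ to $\Lambda(E)$.

If (b) fails, some prime $\ell>y$ divides $\gcd(h,A/2)$ or $\gcd(4h+1,B)$.
Then $\ell<j$, and $(j,p)$ lies in one of two classes modulo $\ell$. For
fixed $j$ and $\ell$, the Brun--Titchmarsh inequality bounds the sum of
$1/p$, over the primes of $[x/(j\om),x/j]$ in one class modulo $\ell$, by
$O(\log\om/(\ell\log x))$. The sum of $1/j$ over $\ell<j\le x$ in one class
is $O(\log x/\ell)$. The contribution to $\Lambda(E)$ is therefore
$$O\Big(\sum_{\ell>y}\ell^{-2}\Big)=O(1/y).$$

Fix $y$ so large that this is smaller than the bound (\ref{lower}). Let
$E_1$ be the set of $\nu=3n-1$ with $n$ even and $G_n=\Gamma_{n/2}$. We
have shown that $\liminf\Lambda(E_1)>0$ for every choice of $\om$.

Suppose that $E_1$ has lower density zero. Then
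$|E_1\cap[1,x_i]|\le\eta_ix_i$ for some sequences $x_i\to\infty$ and
$0<\eta_i\to0$. Choose $\om$ with $\om(x_i)\le\eta_i^{-1/2}$. At $x=x_i$ we
get $\Lambda(E_1)\le\eta_i\om/\log\om\to0$, a contradiction.
\end{pf}

\end{document}
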